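\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algcompatible}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\qed}{\hfill$\Box$}
\newenvironment{proof}{\noindent\emph{Proof.\,}}{\qed\medskip}

\title{Men and Mice Can Move in Step: A Short Proof and a Linear Time Decision Algorithm for Sorting by Symmetric Reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A reversal on a chromosome is symmetric if it takes place between two oppositely oriented copies of one repeat. For instance, it turns $+a+x-y-a$ into $+a+y-x-a$. The problem \emph{SSR} asks whether such reversals can transform one given chromosome into another. In 2023, Tong \emph{et al.} characterized the positive instances by an intersection graph and derived an $O(n^2)$ time decision algorithm. We revisit their theorem, with no bound on the number of copies of a repeat, and obtain the following.
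\begin{enumerate}
\item We give a short, self-contained proof. It applies the same reversals to both chromosomes until some reversal brings them closer. No safe reversal has to be found, and no graph has to be updated.
\item We show that SSR amounts to cutting both chromosomes at certain repeats and comparing the pieces, which takes $O(n)$ time.
\item We deduce the criterion in its original form. That form involves a bijection between adjacencies, and we point out that the bijection cannot be chosen arbitrarily. Our algorithm does not use one.
\end{enumerate}
\end{abstract}

\section{Introduction}
Reversals are among the most studied operations in the comparison of gene orders. Hannenhalli and Pevzner showed that a signed permutation can be sorted optimally by reversals in polynomial time~\cite{HP}. The central step of their theory is the existence of a \emph{safe} reversal, one that makes progress without leaving an unsorted part on which no useful reversal is available. Bergeron gave an elementary account of this step~\cite{Bergeron}, and the running time is now nearly linear~\cite{DGS}.

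In many real genomes, a reversed region lies between two inverted copies of a repeat. Tong \emph{et al.}~\cite{Tong} surveyed the evidence and introduced the model in which only these \emph{symmetric} reversals are allowed. Their main theorem \cite[Theorem~5.3]{Tong} tells when one chromosome can be transformed into another, and leads to an $O(n^2)$ time algorithm. Their proof, the only one we know of, follows the plan of Hannenhalli and Pevzner. It builds an alternative-cycle graph and an augmented intersection graph, tracks how a reversal changes the colors and edges of the latter, and finds a safe reversal by an extremal argument. They also studied the problem of minimizing the number of reversals, which we do not consider here.

A related line of work concerns Eulerian tours. Kotzig showed that any two Eulerian tours of a 4-regular graph are connected by reversals of closed subtours~\cite{Kotzig}, and Brijder explained how this theory relates to sorting by reversals~\cite{Brijder}. Pevzner proved that any two alternating Eulerian cycles of a bicolored graph are connected by reflections together with exchanges of segments~\cite{Pevzner}. Symmetric reversals correspond to the reflections alone. We borrow the Eulerian point of view from these papers, but use none of their theorems.

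In this paper, we prove the decision theorem by moving both chromosomes, which is legitimate because a reversal can be undone. The key observation is that, when no reversal brings the first chromosome closer to the second, all signs in the two chromosomes agree. Every reversal on the first can then be copied on the second, and copying leaves their difference unchanged. So we move the two in step until a useful reversal appears. The only hypothesis needed is that the repeats at which they differ can eventually be made to occur with both signs. No reversal can destroy this property, so the question of safety never arises.

Section~2 fixes the notation. Section~3 proves the characterization from three short lemmas, and Section~4 turns it into the decision algorithm. Section~5, on which the algorithm does not depend, translates the characterization into the terms of~\cite{Tong}. Section~6 concludes.

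\section{Preliminaries}
A \emph{chromosome} is a sequence $\pi=[x_0,x_1,\dots,x_{n+1}]$ of signed symbols, where $x_0=+r_0$ and $x_{n+1}=-r_0$ are the two occurrences of an end marker. The other symbols may occur any number of times, and we need not distinguish genes from repeats. If $i<j$ and $x_i=-x_j$, the \emph{symmetric reversal} $\rho(i,j)$ replaces $x_i,\dots,x_j$ by $-x_j,\dots,-x_i$.

\begin{definition}
Sorting by Symmetric Reversals (\textbf{SSR}).

\textbf{Instance:} Chromosomes $\pi$ and $\tau$ in which each symbol occurs equally often.

\textbf{Question:} Can $\tau$ be obtained from $\pi$ by symmetric reversals?
\end{definition}

As usual, replace each $x_i$ by a left node $l(x_i)$ and a right node $r(x_i)$. They are labeled $x^h,x^t$ if $x_i=+x$, and $x^t,x^h$ if $x_i=-x$. A node labeled $x^h$ is a \emph{head} of $x$, and a node labeled $x^t$ is a \emph{tail} of $x$. We regard the $2n+4$ nodes of $\pi$ as distinct objects, even when their labels coincide. The pairs $\{r(x_i),l(x_{i+1})\}$ are called \emph{links}. The unordered pair of labels on a link is an \emph{adjacency}, and $\mathcal A[\pi]$ is the multiset of adjacencies.

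\begin{definition}
A \emph{layout} is an ordering $v_0,v_1,\dots,v_{2n+3}$ of the nodes of $\pi$, with $v_0=l(x_0)$, in which each pair $\{v_{2i+1},v_{2i+2}\}$ is a link and each pair $\{v_{2i},v_{2i+1}\}$ consists of a head and a tail of one symbol. The latter pairs are the \emph{joints} of the layout.
\end{definition}

A joint and its two nodes have sign $+$ if the head comes first, and sign $-$ otherwise. Read from left to right, the joints of a layout \emph{spell} a chromosome. The original ordering $P_\pi$ spells $\pi$. For a layout $P$ and a tail $t$, let $P(t)$ be the head joined to $t$. This map determines the layout, which is the path of joints and links starting at $v_0$.

Let $h,h'$ be heads of one symbol with different signs. The \emph{reversal at $h,h'$} cuts their two joints in the middle and reverses the segment between the cuts. The two end nodes of this segment have the same label, so the result is a layout. Moreover:
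\begin{itemize}
\item[(R1)] The nodes in the segment change sign, and no others do.
\item[(R2)] The heads $h$ and $h'$ exchange their tails, and all other joints are kept.
\end{itemize}
A second reversal at $h,h'$ undoes the first. Hence reachability by reversals is an equivalence relation, written $P\sim Q$. The reversals on a layout correspond exactly to the symmetric reversals on the chromosome it spells. Therefore \emph{$\pi$ can be transformed into $\tau$ if and only if $P_\pi\sim Q$ for some layout $Q$ that spells $\tau$.}

\section{A Characterization of Equivalent Layouts}
Fix a layout $P$. Two distinct nodes are \emph{locked} if they have the same sign as each other in every layout equivalent to $P$. A symbol is \emph{flexible} if it occurs with both signs in some layout equivalent to $P$, and \emph{rigid} otherwise. These notions depend only on the equivalence class of $P$.

A joint lies \emph{between} two nodes $p,q$ if its midpoint does. A symbol \emph{straddles} $p,q$ if some but not all of its joints lie between them. A reversal \emph{separates} $p,q$ if its segment contains exactly one of them, that is, if exactly one of its cuts lies between them. Any other reversal leaves the stretch from $p$ to $q$ alone, mirrors all of it, or mirrors a part of it bounded by two joints of one symbol. In each case every symbol keeps its number of joints between $p$ and $q$. Thus:
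\begin{itemize}
\item[(R3)] A reversal that does not separate $p,q$ preserves the set of symbols straddling $p,q$.
\end{itemize}

\begin{lemma}\label{locked}
A symbol that straddles two locked nodes is rigid. In particular, no two tails of a flexible symbol are locked.
\end{lemma}

\begin{proof}
Let $x$ straddle the locked nodes $p,q$. By (R1), no reversal within the equivalence class separates $p,q$. By (R3), $x$ straddles $p,q$ in every layout of the class. In such a layout, each joint of $x$ between $p,q$ has the same sign as each joint of $x$ not between them, since otherwise the two would give a separating reversal. Joints of both kinds exist, so all joints of $x$ have one sign.

If $p,q$ are locked tails of $x$, then both follow their heads or both precede them. So exactly one of their two joints lies between $p,q$. Hence $x$ straddles $p,q$ and is rigid.
\end{proof}

The flexible symbols can be read off from $\pi$. Two distinct symbols $x,y$ \emph{interleave} if, ignoring signs, $\pi$ has a subsequence $x,y,x,y$ or $y,x,y,x$. Equivalently, $x$ straddles two tails of $y$ in $P_\pi$. Let $G(\pi)$ be the graph on the symbols whose edges are the interleaving pairs. A symbol is \emph{black} if it occurs in $\pi$ with both signs.

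\begin{lemma}\label{flexible}
A symbol is flexible for $P_\pi$ if and only if its component in $G(\pi)$ contains a black symbol.
\end{lemma}

\begin{proof}
$(\Leftarrow)$ Any two tails of a rigid symbol are locked, so its neighbors are rigid by Lemma~\ref{locked}. Hence its whole component is rigid, and contains no black symbol.

$(\Rightarrow)$ Let $K$ be a component with no black symbol. Then $P_\pi$ has the following property: any two tails $p,q$ of one symbol of $K$ have the same sign, and no symbol outside $K$ straddles them. In a layout with this property, every reversal is on a symbol outside $K$, so it separates no such pair $p,q$. By (R1) and (R3), it preserves the property. Thus all symbols of $K$ are rigid.
\end{proof}

We now compare two layouts $P$ and $Q$. Let $D(P,Q)$ be the set of tails $t$ with $P(t)\ne Q(t)$. Call $P$ and $Q$ \emph{parallel} if every node has the same sign in both.

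\begin{lemma}\label{progress}
If $P$ and $Q$ are not parallel, some reversal turns $P$ into a layout $P'$ with $D(P',Q)\subsetneq D(P,Q)$.
\end{lemma}

\begin{proof}
Let $v$ be the first node along $Q$ whose signs in $P$ and $Q$ differ. As $v_0$ is always positive, $v$ has a predecessor $u$ in $Q$. The pair $\{u,v\}$ is not a link: in every layout, the two nodes of a link have equal signs exactly when one is a head and the other a tail. So it is a joint $\{t,Q(t)\}$ of $Q$, and its two nodes have different signs in $P$.

The heads $P(t)$ and $Q(t)$ therefore have different signs in $P$. By (R2), the reversal at these heads joins $t$ to $Q(t)$. The only other tail affected is the tail $t'\neq t$ with $P(t')=Q(t)$, and it was already in $D(P,Q)$.
\end{proof}

We can now prove the characterization.

\begin{theorem}\label{main}
Two layouts $P$ and $Q$ are equivalent if and only if every tail in $D(P,Q)$ belongs to a symbol that is flexible for $P$.
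\end{theorem}

\begin{proof}
$(\Rightarrow)$ A reversal changes only joints of its own symbol, and that symbol is flexible.

$(\Leftarrow)$ We use induction on $|D(P,Q)|$. If this set is empty, then $P=Q$. Otherwise take $t\in D(P,Q)$, and let $t'$ be the tail with $P(t')=Q(t)$. Then $t,t'$ are distinct tails of one flexible symbol. By Lemma~\ref{locked}, some sequence of reversals on $P$, possibly empty, gives them different signs.

Perform these reversals one at a time on \emph{both} layouts, at the same pairs of heads, for as long as the two layouts are parallel. Being parallel makes each reversal legal on the second layout too. By (R2), each step composes the two maps from tails to heads with the same transposition of heads. So we stop at layouts $P_1\sim P$ and $Q_1\sim Q$ with
\[
D(P_1,Q_1)=D(P,Q)\qquad\text{and}\qquad P_1(t')=Q_1(t).
\]
If $P_1$ and $Q_1$ were parallel, we would have completed the sequence, and yet $t$ and $t'$ would both have the sign of the head $P_1(t')=Q_1(t)$. Hence they are not parallel, and Lemma~\ref{progress} gives $P_2\sim P_1$ with $D(P_2,Q_1)\subsetneq D(P,Q)$. Since $P_2$ and $P$ have the same flexible symbols, the inductive hypothesis applies, and $P\sim P_2\sim Q_1\sim Q$.
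\end{proof}

As an example, with the end markers omitted, let
\[
\pi=[+a,+1,+c,+a,+2,+a,-c],\qquad \tau=[+a,+2,+a,+1,+c,+a,-c].
\]
Their layouts are parallel and differ only in the joints of $a$. Reversing on $c$ in both gives
\[
[+a,+1,+c,-a,-2,-a,-c]\quad\text{and}\quad[+a,+2,+a,+1,+c,-a,-c].
\]
Now $\rho(1,6)$ followed by $\rho(3,6)$ turns the first into the second.

\section{An $O(n)$ Decision Algorithm for the General Case}
Let $F$ be the union of the components of $G(\pi)$ that contain a black symbol. Note that $r_0\in F$. A \emph{block} of a chromosome is a segment running from one occurrence of a symbol of $F$ to the next occurrence of a symbol of $F$, both included. We identify a block with its reversed and negated form. Let $\mathcal B_F[\pi]$ and $\mathcal B_F[\tau]$ be the multisets of blocks of $\pi$ and $\tau$, both taken for this same set $F$.

\begin{theorem}\label{blocks}
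Symmetric reversals can transform $\pi$ into $\tau$ if and only if $\mathcal B_F[\pi]=\mathcal B_F[\tau]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{flexible}, $F$ is the set of flexible symbols.

$(\Rightarrow)$ Every reversal used is on a symbol of $F$, so it only reorders and reverses whole blocks.

$(\Leftarrow)$ Cut $P_\pi$ in the middle of every joint of a symbol of $F$. Apart from the first and last nodes, this leaves one piece for each block. Put the pieces together in the order and directions in which their blocks appear in $\tau$. The resulting layout $Q$ spells $\tau$ and keeps all joints of the rigid symbols. By Theorem~\ref{main}, $P_\pi\sim Q$.
\end{proof}

Algorithm~\ref{alg} tests this condition.

\begin{algorithm}[htb]
\caption{Deciding SSR by comparing blocks}\label{alg}
\textbf{Input}: An instance $\pi,\tau$ of SSR.\\
\textbf{Output}: YES or NO.
\begin{algorithmic}[1]
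\STATE Find the components of $G(\pi)$.
\STATE Let $F$ be the union of those containing a black symbol.
\STATE Return YES if $\mathcal B_F[\pi]=\mathcal B_F[\tau]$, and NO otherwise.
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Running time of Algorithm~\ref{alg}:}
Read $\pi$ cyclically. The occurrences of a symbol $y$ divide it into gaps, and the neighbors of $y$ are the symbols that occur in at least two gaps. One scan for each $y$ therefore builds $G(\pi)$. The blocks have total length $O(n)$, and may be compared pairwise. This already gives the $O(n^2)$ bound of~\cite{Tong}.

With the symbols numbered by integers of size $O(n)$, two standard devices make the time linear. In line~3, write each block in the lexicographically smaller of its two forms, and radix sort the two lists~\cite[Section~3.2]{AHU}. In line~1, use a stack scan in the manner of Bader, Moret and Yan~\cite{BMY}, as follows.

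The stack holds disjoint groups of symbols. Each group is a linked list, stored with the first and last positions in $\pi$ at which its symbols occur. For $i=0,\dots,n+1$, let $x$ be the symbol at position $i$. If $x$ is new, push the group $\{x\}$. Otherwise, merge the top two groups as long as the top one starts after the first occurrence of $x$. Then, if the top group ends at $i$, pop and output it. There are $O(n)$ operations, each taking constant time.

By induction, each group is connected in $G(\pi)$, and its occurrences read so far precede the start of the next group on the stack. Indeed, when $x$ recurs at $i$, exactly the groups above that of $x$ are merged into it. Such a group starts after the first $x$ and has occurrences on both sides of $i$. Being connected, it contains a symbol occurring on both sides of $i$, and this symbol interleaves with $x$. Finally, when a group is output, only its own symbols and those output earlier occur between its first and last positions. So it has no edge to a group output later. Hence the output groups are the components, and SSR is decided in $O(n)$ time.

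\section{The Criterion in Terms of the Intersection Graph}
We recall the construction of~\cite{Tong} in our notation. Suppose that $\mathcal A[\pi]=\mathcal A[\tau]$, and let $f$ be a bijection between identical adjacencies. Placing the links as $f$ prescribes gives a layout $Q_f$ that spells $\tau$, and every such layout arises in this way. (A link with two equal labels can be placed in either direction. We count this choice as part of $f$. It affects only joints of a black symbol, so by Theorem~\ref{main} it has no bearing on whether $P_\pi\sim Q_f$.)

Draw the nodes on a line in the order $P_\pi$. Call the joints of $P_\pi$ \emph{red} edges and those of $Q_f$ \emph{blue} edges. They form alternating cycles, each within one symbol. A cycle is \emph{long} unless it consists of a joint common to both layouts.

The vertices of the \emph{intersection graph} $IG(\pi,\tau,f)$ are intervals with distinct ends. Each blue edge spans one interval. Also, for each symbol, one red edge is chosen from each of its cycles, and consecutive chosen edges are connected by an \emph{additional} interval that ends in their interiors. Two intervals are adjacent if they \emph{cross}, meaning that each contains exactly one end of the other. An interval is \emph{black} if the occurrences at its ends have different signs in $\pi$, and \emph{white} otherwise. The intervals of a symbol connect all its occurrences, so a symbol is black exactly when one of its intervals is.

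The next lemma says that this graph has the same components as $G(\pi)$. It corresponds to \cite[Lemmas~5.4--5.6]{Tong}, from which we take the use of the path $Q_f$.

\begin{lemma}\label{same}
Two intervals lie in one component of $IG(\pi,\tau,f)$ if and only if their symbols lie in one component of $G(\pi)$.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ If intervals of two distinct symbols cross, the symbols interleave.

$(\Leftarrow)$ An interval with both ends inside an interval $I$ cannot cross one with both ends outside $I$. Hence:
\begin{itemize}
\item[$(*)$] If a connected set of intervals has ends both inside and outside $I$, and shares no end with $I$, then one of its members crosses $I$.
\end{itemize}
Let $W$ be a component of the subgraph induced by the blue edges. We claim that if $l(x_i)$ is an end of $W$, then so is $r(x_i)$. Suppose not. Let $S$ be the set of nodes strictly between $l(x_i)$ and the next end of $W$. If there is no next end, let $S$ consist of all nodes from the first end of $W$ to $l(x_i)$, inclusive. By $(*)$, no blue edge leaves $S$, so $|S|$ is even. The nonempty run $S$ begins with a right node or ends with a left node, so by parity it does both. Then no link leaves $S$ either. This is impossible, because $v_0\notin S$ and the links and blue edges form the path $Q_f$ through all nodes.

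By the claim, the blue edges of any one cycle lie in one component. An additional interval contains an odd number of nodes of each of the two cycles it connects, as one sees by counting along red edges. So it crosses a blue edge of each. Thus all intervals of one symbol lie in one component.

Finally, let $x,y$ interleave, and take nodes $a<b<c<d$ with $a,c$ belonging to $x$ and $b,d$ to $y$, say. Suppose that the components of $x$ and $y$ differ. By $(*)$, some interval $J$ in the component of $y$ crosses $[a,c]$. Then $J$ contains exactly one of $a,c$, so by $(*)$ it crosses an interval in the component of $x$, a contradiction.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem~5.3]{Tong}}]\label{original}
Symmetric reversals can transform $\pi$ into $\tau$ if and only if (I) $\mathcal A[\pi]=\mathcal A[\tau]$ and, for some $f$, (II) every white interval that is a blue edge of a long cycle lies in a component of $IG(\pi,\tau,f)$ with a black interval. More precisely, (II) holds for a given $f$ if and only if $P_\pi\sim Q_f$.
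\end{theorem}

\begin{proof}
By Lemmas~\ref{flexible} and~\ref{same}, the component of an interval contains a black interval exactly when its symbol is flexible. All intervals of a rigid symbol are white. So (II) says that no rigid symbol has a long cycle, that is, a tail in $D(P_\pi,Q_f)$. By Theorem~\ref{main}, this means $P_\pi\sim Q_f$. The first assertion follows, since a layout spelling $\tau$ exists exactly when (I) holds, and each such layout is some $Q_f$.
\end{proof}

When no adjacency is repeated, the bijection is unique. In general, the words ``for some $f$'' are needed, although \cite{Tong} allows any bijection. Take $\pi=\tau=[+r_0,+a,+a,+a,-r_0]$, and let $f$ exchange the two copies of the adjacency $\langle a^t,a^h\rangle$. The blue edges of $a$ are
\[
\{l(x_1),r(x_2)\},\qquad \{l(x_3),r(x_1)\},\qquad \{l(x_2),r(x_3)\}.
\]
They lie on one long cycle and form a white component, so (II) fails for this $f$ even though $\pi=\tau$. Whenever a suitable $f$ exists, matching equal blocks as in Theorem~\ref{blocks} produces one.

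\section{Concluding Remarks}
Symmetric reversals preserve the blocks between flexible repeats, and they preserve nothing else. The proof rests on one alternative: either a reversal brings two layouts closer, or every reversal on one can be copied on the other. The resulting sequence of reversals need not be shortest, and finding a shortest one is NP-hard~\cite{Tong}. It would be interesting to know whether a careful choice of the copied reversals leads to a good approximation algorithm.

\begin{thebibliography}{9}

\bibitem{AHU}
A.~V. Aho, J.~E. Hopcroft and J.~D. Ullman.
\emph{The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem{BMY}
D.~A. Bader, B.~M.~E. Moret and M.~Yan.
A linear-time algorithm for computing inversion distance between signed permutations with an experimental study.
\emph{J. Comput. Biol.}, 8:483--491, 2001.

\bibitem{Bergeron}
A.~Bergeron.
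A very elementary presentation of the Hannenhalli--Pevzner theory.
\emph{Discrete Appl. Math.}, 146:134--145, 2005.

\bibitem{Brijder}
R.~Brijder.
Sorting by reversals and the theory of 4-regular graphs.
arXiv:1701.07463, 2017.

\bibitem{DGS}
B.~Dudek, P.~Gawrychowski and T.~Starikovskaya.
Sorting signed permutations by reversals in nearly-linear time.
arXiv:2308.15928, 2023.

\bibitem{HP}
S.~Hannenhalli and P.~A. Pevzner.
Transforming cabbage into turnip: polynomial algorithm for sorting signed permutations by reversals.
\emph{J. ACM}, 46:1--27, 1999.

\bibitem{Kotzig}
A.~Kotzig.
Eulerian lines in finite 4-valent graphs and their transformations.
In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 219--230. Academic Press, 1968.

\bibitem{Pevzner}
P.~A. Pevzner.
DNA physical mapping and alternating Eulerian cycles in colored graphs.
\emph{Algorithmica}, 13:77--105, 1995.

\bibitem{Tong}
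X.~Tong, Y.~Yu, Z.~Fang, H.~Jiang, L.~Wang, B.~Zhu and D.~Zhu.
Men can't always be transformed into mice: decision algorithms and complexity for sorting by symmetric reversals.
arXiv:2302.03797, 2023.

\end{thebibliography}

\end{document}
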